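\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\opn}{\operatorname}
\newcommand{\MI}{\opn{MI}}
\newcommand{\Ad}{\opn{Ad}}
\newcommand{\dist}{\opn{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\De}{\boldsymbol{\Delta}}
\newcommand{\on}{\,|\,}
\renewcommand{\d}{\mathrm{d}}

\title[The Nonabelian Stokes Theorem]{A Short Proof of the
3-Dimensional Nonabelian Stokes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yekutieli's {\em $3$-dimensional nonabelian Stokes
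Theorem} in its original generality: Lie quasi crossed modules, piecewise
smooth data, cubes and tetrahedra, and surface integrals defined by Riemann
products.

After one change of gauge, the multiplicative integral on a kite is the
holonomy along its boundary, times the exponential of an ordinary integral of
a central $2$-form. On the boundary of a solid the holonomies cancel, and what
remains is the ordinary Stokes Theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
A $1$-form $\alpha$ with values in the Lie algebra $\g$ of a Lie group $G$ has
a holonomy $\MI(\alpha \on \sigma) \in G$ along each path $\sigma$. Yekutieli
\cite{Ye} constructed an analogue for surfaces. It involves a second Lie group
$H$, and a $2$-form $\beta$ with values in its Lie algebra $\h$. The domain of
integration is a {\em kite} $(\sigma, \tau)$, that is, a square or a triangle
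$\tau$ tied to the base point by a path $\sigma$. The integral
$\MI(\alpha, \beta \on \sigma, \tau) \in H$ is a limit of Riemann products.

A cube or a tetrahedron tied to the base point is a {\em balloon}. Its boundary
is a sequence of kites $\partial_j(\sigma, \tau)$. Our purpose is to reprove
the main result of \cite{Ye}. All terms are defined in Section \ref{sec:defs}.

\begin{thm}[Stokes Theorem in Dimension Three] \label{thm:main}
Let $(X, x_0)$ be a connected pointed manifold or polyhedron, and let
$(\alpha, \beta)$ be a connection-curvature pair for a Lie quasi crossed module
with additive feedback over $(X, x_0)$. Denote its $3$-curvature by $\gamma$.
\begin{enumerate}
\item $\gamma$ is an inert form.
\item Every cubical or tetrahedral balloon $(\sigma, \tau)$ in $(X, x_0)$
satisfies
\[ \prod_j \MI \bigl( \alpha, \beta \on \partial_j(\sigma, \tau) \bigr)
 = \MI(\alpha, \gamma \on \sigma, \tau) . \]
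\end{enumerate}
\end{thm}

This comprises Theorems 0.5.4, 8.6.6 and 9.3.5 of \cite{Ye}; see Remark
\ref{rem:conn} about connectedness. We use no result of \cite{Ye}. In
particular, we prove that both sides of (2) are well defined.

\subsection{}
Here is the method. Pull the forms back to the solid $D$ on which $\tau$ is
defined. A change of gauge by a map $u : D \to G$ turns the triple
$(\alpha, \beta, \gamma)$ into
\[ \bigl( \phi(a), \ \ \d a + \tfrac{1}{2}[a, a] + b, \ \ \d b \bigr) . \]
Here $\phi : \h \to \g$ is the feedback homomorphism, $a$ is an $\h$-valued
$1$-form, and $b$ is a $2$-form with values in the central subalgebra
$\opn{Ker}(\phi)$. This is done in Section \ref{sec:gauge}.

In Section \ref{sec:formula} a single estimate shows that the Riemann products
on any kite $(\rho, \theta)$ in $D$ converge to
\begin{equation} \label{eqn:intro}
\MI \bigl( a \on \partial(\rho, \theta) \bigr) \cdot
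\exp \Bigl( \int_{\theta} b \Bigr) .
\end{equation}
In Section \ref{sec:stokes} we multiply (\ref{eqn:intro}) over the faces of
$D$. The first factors cancel, and the second factors give
$\exp(\int_D \d b)$.

\subsection{}
Let us compare this with earlier proofs. The proof in \cite{Ye} subdivides a
cube and expands the integral on the boundary of each small cube. To reassemble
the pieces it needs Campbell--Baker--Hausdorff estimates, the $2$-dimensional
Stokes Theorem, invariance under flips and turns of a square, and calculations
in fundamental groups of grids. Tetrahedra are then reduced to cubes.

Other authors define surface holonomy by a differential equation
\cite{BS, SW}. For crossed modules and smooth maps, $3$-dimensional Stokes
formulas in that setting are due to Faria Martins and Picken \cite{FP},
Voorhaar \cite{Vo} and Li \cite{Li}. The unipotent case with $\gamma = 0$ is in
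\cite{BGNT}. The most economical approach we know is that of \cite{Li}, which
deduces the variation of the holonomy in a family of squares from the
$2$-dimensional nonabelian Stokes Theorem. To reach Theorem \ref{thm:main} from
such a formula one still needs composition and reparametrization laws, in order
to split the boundary into kites. One must also admit piecewise smooth data and
quasi crossed modules, and identify the holonomy with the limit of Riemann
products.

Our proof has no variation formula, no composition or reparametrization law for
surface integrals, and no estimate in dimension $3$. It treats cubes and
tetrahedra together, and quasi crossed modules cost nothing extra.

\subsection{}
The underlying ideas have a history. That a connection-curvature pair is
locally gauge equivalent to an abelian one was shown by Gastel \cite{Ga} for
compact $G$, and by S\"amann and Schmidt \cite{SS}; the flat case is in
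\cite{DS}. Proposition \ref{prop:gauge} is a piecewise smooth version of this
fact, proved by a variant of the classical radial gauge.

The closest antecedent of (\ref{eqn:intro}) is the work of Bischoff and Lee
\cite{BL}. They abelianize Kapranov's universal translation invariant
$2$-connection by a gauge transformation, and they split its surface holonomy
into a boundary part and an abelian part. See also \cite{Pa} for crossed
modules given by coverings, and \cite{Fe} for an abelian reduction on closed
surfaces. When $b = 0$, formula (\ref{eqn:intro}) is Schlesinger's Theorem (see
\cite{DF}), and we prove it by the traditional cancellation of small lassos,
which is also used in \cite[Section 6]{Ye}.

What we add is a gauge that preserves piecewise smoothness, and the observation
that in this gauge the Riemann products can be evaluated outright, so that
Theorem \ref{thm:main} needs no prior theory of surface integrals.

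\section{Multiplicative Integrals} \label{sec:defs}

This section only recalls the definitions of \cite{Ye}.

\subsection{Conventions}
Let $\I := [0, 1]$ and $\De^n := \{ x \in \I^n \mid \sum x_i \leq 1 \}$. We
write $v_0$ for the origin, which is the base point, and $v_1, \ldots, v_n$ for
the standard basis. Products are read from left to right.

A {\em polyhedron} is the convex hull of a finite set. A map out of a
polyhedron is {\em piecewise smooth} if it is smooth on each closed simplex of
some linear triangulation. A {\em piecewise smooth form} is a family of smooth
forms on these simplices, compatible with restriction to faces. Such forms are
bounded, and they pull back along piecewise linear (PL) maps. They satisfy the
ordinary Stokes Theorem, as one sees by summing over simplices.

The space $X$ is of one of two kinds.
\begin{itemize}
\item $X$ is a manifold, where we allow charts that are open subsets of
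polyhedra (``sharp corners''). Forms on $X$ are smooth, and maps from polyhedra
to $X$ are piecewise smooth.
\item $X$ is a polyhedron. Forms on $X$ are piecewise smooth, and maps from
polyhedra to $X$ are PL.
\end{itemize}
In both cases pullbacks of forms are piecewise smooth. Cubes and simplices are
always treated as spaces of the second kind.

\subsection{Paths}
For $\alpha \in \Omega^1(X) \otimes \g$ let
$F(\alpha) := \d \alpha + \frac{1}{2}[\alpha, \alpha]$. For a path
$\sigma : \I \to X$ let $\MI(\alpha \on \sigma) := g(1)$, where $g : \I \to G$
solves
\[ g^{-1} \d g = \sigma^* \alpha, \qquad g(0) = 1 . \]
(This is also the limit of Riemann products; see Remark \ref{rem:dim1}.) It
sends concatenation $*$ to multiplication, and it commutes with pullbacks and
with homomorphisms of Lie groups. We write $\sigma \sim \sigma'$ if the paths
differ by reparametrization, and by inserting or deleting constant pieces and
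pieces $\pi * \pi^{-1}$. Such paths have the same holonomy.

\subsection{Connection-Curvature Pairs}
A {\em Lie quasi crossed module} consists of Lie groups $G$ and $H$, an
analytic action $\Psi$ of $G$ on the manifold $H$ that fixes $1$, and a Lie
group homomorphism $\Phi_0 : H \to G$, such that $\Psi(\Phi_0(h))$ is
conjugation by $h$ for all $h \in H$.

Let $\Psi_\h : G \to \opn{GL}(\h)$ be the linearized action, and put
$\psi_\h := \opn{Lie}(\Psi_\h)$ and $\phi := \opn{Lie}(\Phi_0)$. Then
\begin{equation} \label{eqn:peiffer}
\Psi_\h \circ \Phi_0 = \Ad \quad \text{and} \quad
\psi_\h \circ \phi = \opn{ad} .
\end{equation}
The subgroup $\opn{Ker}(\Phi_0)$ is central in $H$. Its Lie algebra
$\h_0 := \opn{Ker}(\phi)$ is therefore fixed pointwise by $\Ad(H)$.

An {\em additive feedback} is an element
$\Phi_X \in \Omega^0(X) \otimes \opn{Hom}(\h, \g)$ with $\Phi_X(x_0) = \phi$.
An $\h$-valued form is {\em inert} if $\Phi_X$ annihilates it.

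\begin{dfn} \label{dfn:pair}
Forms $\alpha \in \Omega^1(X) \otimes \g$ and
$\beta \in \Omega^2(X) \otimes \h$ are a {\em connection-curvature pair} if:
\begin{enumerate}
\item[(i)] $\phi \circ \Psi_\h(g) = \Ad(g) \circ \Phi_X(x)$ whenever $g$ is the
holonomy of $\alpha$ along a path from $x_0$ to $x$.
\item[(ii)] $\Phi_X(\beta) = F(\alpha)$.
\end{enumerate}
The {\em $3$-curvature} of the pair is
$\gamma := \d \beta + \psi_\h(\alpha)(\beta)$.
\end{dfn}

For a Lie crossed module one takes $\Phi_X$ to be the constant $\phi$, and (i)
is automatic.

\subsection{Kites}
Let $D$ be $\I^n$ or $\De^n$. Consider a map $\tau : D \to X$, together with a
path $\sigma$ from $x_0$ to $\tau(v_0)$. The pair $(\sigma, \tau)$ is a
{\em kite} if $n = 2$, and a {\em balloon} if $n = 3$. The boundary of a kite
is the loop
\[ \partial(\sigma, \tau) := \sigma * (\tau \circ \partial D) * \sigma^{-1} ,\]
where $\partial D$ runs counterclockwise from $v_0$. A kite $(\rho, \theta)$ in
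$(D, v_0)$ gives a kite
\[ (\sigma, \tau) \circ (\rho, \theta) :=
\bigl( \sigma * (\tau \circ \rho), \, \tau \circ \theta \bigr) \]
in $(X, x_0)$.

Let $w$ be the center of $\I^2$, and let $\sigma_{\mathrm{pr}}$ be the
polygonal path $v_0, (\frac{1}{2}, 0), w$. Take the four orientation preserving
similarities of $\I^2$ onto its quarters that send $v_0$ to $w$, and send $v_1$
to $(\frac{1}{2}, 0)$, $(1, \frac{1}{2})$, $(\frac{1}{2}, 1)$,
$(0, \frac{1}{2})$, in this order. With the path $\sigma_{\mathrm{pr}}$ they
form four kites. Their $k$-fold compositions, in lexicographic order, are the
kites $(\sigma^k_i, \tau^k_i)$, $1 \leq i \leq 4^k$, of the {\em $k$-th binary
tessellation}. The squares $\tau^k_i(\I^2)$ tile $\I^2$, the paths $\sigma^k_i$
have length at most $2$, and
\begin{equation} \label{eqn:tes}
\partial(\sigma^k_1, \tau^k_1) * \cdots *
\partial(\sigma^k_{4^k}, \tau^k_{4^k}) \sim \partial \I^2 .
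\end{equation}
Indeed, for $k = 1$ the edges at $w$ cancel in pairs, and the general case
follows by induction.\footnote{In the arXiv text of \cite{Ye} the middle vertex
of $\sigma_{\mathrm{pr}}$ is printed as $(0, \frac{1}{2})$. With the stated
order of the quarters, relation (\ref{eqn:tes}), which \cite{Ye} requires of a
tessellation, calls for $(\frac{1}{2}, 0)$. Our proof works for any ordering
and any paths of uniformly bounded length that satisfy (\ref{eqn:tes}).}

\begin{dfn} \label{dfn:MI}
Let $(\sigma, \tau)$ be a kite with domain $\I^2$, and write
$\tau^* \beta = f \cdot \d t_1 \wedge \d t_2$. Let $z_i := \tau^k_i(w)$, and
let $\pi_i := \sigma^k_i * (\tau^k_i \circ \sigma_{\mathrm{pr}})$, a path from
$v_0$ to $z_i$. Then
\[ \MI(\alpha, \beta \on \sigma, \tau) := \lim_{k \to \infty} \,
\prod_{i = 1}^{4^k} \exp \Bigl( 4^{-k} \cdot
\Psi_\h \bigl( \MI(\alpha \on \sigma * (\tau \circ \pi_i)) \bigr) f(z_i)
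\Bigr) , \]
where $f(z_i)$ is read as $0$ if $\tau^* \beta$ is not smooth near $z_i$.

For a kite with domain $\De^2$ one replaces $\tau$ by $\tau \circ r$. Here
$r : \I^2 \to \De^2$ is the retraction that is affine on the complementary
triangle and sends $(1, 1)$ to $v_1$.
\end{dfn}

\subsection{Balloons}
Let $D$ be $\I^3$ or $\De^3$. Its boundary is a sequence of kites
$(\rho_j, \theta_j)$ in $(D, v_0)$. The $\theta_j$ are affine parametrizations
of the $2$-dimensional faces, one for each face, with the boundary orientation,
and
\begin{equation} \label{eqn:bdry}
\partial(\rho_1, \theta_1) * \partial(\rho_2, \theta_2) * \cdots
\sim \text{the constant path}.
\end{equation}
Particular sequences are fixed in \cite{Ye}; any sequence with these properties
will do here. For $\De^3$ the faces are
\[ (v_1, v_2, v_3), \quad (v_0, v_1, v_3), \quad (v_0, v_3, v_2), \quad
(v_0, v_2, v_1) , \]
the path $\rho_1$ is the edge $(v_0, v_1)$, and the other paths are constant.
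For $\I^3$ one can take the faces
\begin{gather*}
(110, 010, 011, 111), \quad (100, 110, 111, 101), \quad
(101, 111, 011, 001), \\
(000, 100, 101, 001), \quad (000, 001, 011, 010), \quad
(000, 010, 110, 100) ,
\end{gather*}
where $\rho_1, \rho_2, \rho_3$ are the shortest edge paths through $100$, and
the other paths are constant.

For a balloon $(\sigma, \tau)$ with domain $D$ we put
$\partial_j(\sigma, \tau) := (\sigma, \tau) \circ (\rho_j, \theta_j)$, and
\begin{equation} \label{eqn:MI3}
\MI(\alpha, \gamma \on \sigma, \tau) := \exp \Bigl( \int_{x \in D}
\Psi_\h \bigl( \MI(\alpha \on \sigma * (\tau \circ \pi_x)) \bigr)
(\tau^* \gamma)(x) \Bigr) ,
\end{equation}
where $\pi_x$ is any path in $D$ from $v_0$ to $x$. We shall see that the
integrand does not depend on $\pi_x$. (For $\De^3$, the integrand is pulled
back in \cite{Ye} along a retraction $\I^3 \to \De^3$ that flattens the rest of
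the cube. This does not change the integral.)

\section{A Change of Gauge} \label{sec:gauge}

In this section and the next we fix a connection-curvature pair
$(\alpha, \beta)$, and a kite or balloon $(\sigma, \tau)$ in $(X, x_0)$ with
domain $D$. For a path $\pi$ in $D$ starting at $v_0$ we write
\[ g(\pi) := \MI \bigl( \alpha \on \sigma * (\tau \circ \pi) \bigr) \in G . \]

\subsection{A Piecewise Linear Contraction}
The radial contraction of $D$ is not PL, so we use instead the PL map
\[ c : \I \times D \to D, \qquad
c(t, x) := \bigl( \min(t, x_1), \ldots, \min(t, x_n) \bigr) . \]
The path $c_x := c(-, x)$ goes from $v_0$ to $x$. If $y = c_x(t)$, then $c_y$
is the path $c_x$ stopped at time $t$. Define
\[ u : D \to G, \qquad u(x) := g(c_x) . \]

\begin{lem} \label{lem:pws}
The map $u$ is piecewise smooth.
\end{lem}

\begin{proof}
Up to a constant left factor, $u(x)$ is the holonomy of $c^* \tau^* \alpha$
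along $\I \times \{ x \}$. Triangulate $\I \times D$ so that this form is
smooth on each simplex. Each face of codimension $1$ spans a hyperplane, which
is either parallel to the $t$-axis or is the graph $t = \ell(x)$ of an affine
function. Cut $D$ along the hyperplanes of the first kind, and along all
hyperplanes $\ell = \ell'$. Then triangulate the pieces.

On a top dimensional simplex $S$ of this triangulation the functions $\ell$ are
totally ordered. Those between $0$ and $1$, say
$0 = \ell_0 \leq \cdots \leq \ell_m = 1$, cut $\I \times S$ into slabs, each
contained in one simplex of $\I \times D$. Substitute
$t = (1 - s) \ell_{j-1}(x) + s \ell_j(x)$. The holonomy across the $j$-th slab
is then given by an ODE in $s \in \I$ whose coefficient is smooth in
$(s, x) \in \I \times S$. So it is smooth in $x \in S$, and hence so is $u$.
\end{proof}

\subsection{The Normal Form}

\begin{prop} \label{prop:gauge}
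There are piecewise smooth forms $a \in \Omega^1(D) \otimes \h$ and
$b \in \Omega^2(D) \otimes \h_0$ with these properties:
\begin{enumerate}
\item $g(\pi) = \Phi_0(\MI(a \on \pi)) \cdot u(x)$ for every path $\pi$ in $D$
from $v_0$ to $x$.
\item $\Psi_\h(u)(\tau^* \beta) = F(a) + b$.
\item $\Psi_\h(u)(\tau^* \gamma) = \d b$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1. By Lemma \ref{lem:pws} the forms
\[ A := \Ad(u)(\tau^* \alpha) - \d u \cdot u^{-1} \quad \text{and} \quad
B := \Psi_\h(u)(\tau^* \beta) \]
are piecewise smooth. The Leibniz rule gives the usual formulas for a change of
gauge:
\begin{gather}
\MI(A \on \pi) = g(\pi) \cdot u(x)^{-1} , \label{eqn:g1} \\
F(A) = \Ad(u)(\tau^* F(\alpha)), \qquad
\d B + \psi_\h(A)(B) = \Psi_\h(u)(\tau^* \gamma) . \label{eqn:g2}
\end{gather}
Since $u(x)$ is a holonomy from $x_0$ to $\tau(x)$, Definition \ref{dfn:pair}
yields
\[ \phi(B) = \Ad(u) \bigl( \tau^*(\Phi_X(\beta)) \bigr) = F(A) . \]

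\medskip \noindent
Step 2. We show that $A$ takes values in $\phi(\h)$. By (\ref{eqn:g1}), $A$ has
trivial holonomy along every initial part of $c_x$. So $c_x^* A = 0$.

Given an affine map $e : \I \to D$, define $K : \I^2 \to D$ by
$K(t, s) := c(t, e(s))$. The form $K^* A$ has no $\d t$ component. Hence
$[K^* A, K^* A] = 0$, and $\d(K^* A) = \phi(K^* B)$. The side $t = 0$ is mapped
to $v_0$, and the side $t = 1$ is $e$. By the ordinary Stokes Theorem,
\[ \int_e A = \int_{\partial \I^2} K^* A =
\phi \Bigl( \int_{\I^2} K^* B \Bigr) \in \phi(\h) . \]
Applying this to shrinking segments in each simplex proves the claim.

\medskip \noindent
Step 3. Compose $A$ with a linear right inverse of $\phi : \h \to \phi(\h)$.
This gives a form $a$ with $\phi(a) = A$, and (1) follows from (\ref{eqn:g1}).
Put $b := B - F(a)$, so that (2) holds. Then $\phi(b) = F(A) - F(A) = 0$, so
$b$ has values in $\h_0$. Finally, by (\ref{eqn:g2}) and (\ref{eqn:peiffer}),
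\[ \Psi_\h(u)(\tau^* \gamma) =
\bigl( \d F(a) + [a, F(a)] \bigr) + \d b + [a, b] . \]
The first term vanishes by the Bianchi identity, and the last because $b$ is
central.
\end{proof}

\section{Evaluation of the Riemann Products} \label{sec:formula}

\subsection{Comparing Two Products}
Choose an inner product on $\h$, and let $\dist$ be the corresponding left
invariant Riemannian distance on the identity component $H^\circ$ of $H$. It is
complete, so closed balls are compact.

\begin{lem} \label{lem:compare}
For every $R$ there is a constant $C$, independent of $N$, such that
\[ \dist(p_1 \cdots p_N, \, q_1 \cdots q_N) \leq
C \cdot \sum\nolimits_i \dist(p_i, q_i) \]
whenever $p_i, q_i \in H^\circ$ and $\sum_i \dist(1, q_i) \leq R$.
\end{lem}

\begin{proof}
Right multiplication by $h$ has Lipschitz constant
$\lVert \Ad(h^{-1}) \rVert$. Let $C$ be the maximum of this number for
$\dist(1, h) \leq R$. Now replace $q_i$ by $p_i$, one index at a time, from the
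left. The $i$-th replacement moves the product by $\dist(p_i h, q_i h)$, where
$h := q_{i+1} \cdots q_N$ satisfies $\dist(1, h) \leq R$.
\end{proof}

\begin{rem} \label{rem:dim1}
The lemma, applied to $G$, shows that $\MI(\alpha \on \sigma)$ is the limit of
the midpoint Riemann products that define it in \cite{Ye}. On an interval of
length $\epsilon$ the Riemann factor differs from the holonomy by
$O(\epsilon^2)$, except on a bounded number of intervals containing a break
point, where it differs by $O(\epsilon)$.
\end{rem}

\subsection{The Formula}
Let $a$ and $b$ be as in Proposition \ref{prop:gauge}.

\begin{thm} \label{thm:formula}
For every kite $(\rho, \theta)$ in $(D, v_0)$, the Riemann products of
$(\alpha, \beta)$ on $(\sigma, \tau) \circ (\rho, \theta)$ converge, and
\[ \MI \bigl( \alpha, \beta \on (\sigma, \tau) \circ (\rho, \theta) \bigr) =
\MI \bigl( a \on \partial(\rho, \theta) \bigr) \cdot
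\exp \Bigl( \int_\theta b \Bigr) . \]
\end{thm}

\begin{proof}
For a triangular kite, replacing $\theta$ by $\theta \circ r$ changes neither
side. So let the domain of $\theta$ be $\I^2$. Put $a' := \theta^* a$,
$b' := \theta^* b$, $\epsilon := 2^{-k}$ and $Q_i := \tau^k_i(\I^2)$. Below $k$
is large, and all $O$-constants are independent of $k$ and $i$.

Fix a triangulation of $\I^2$ on whose triangles $a'$, $b'$, $u \circ \theta$
and $\theta^* \tau^* \beta$ are smooth. Call $i$ {\em good} if $Q_i$ lies in
one triangle. Any other square meets an edge, so there are $O(\epsilon^{-1})$
bad indices.

\medskip \noindent
Step 1. Define
\[ q_i := \MI \Bigl( a \on
\partial \bigl( (\rho, \theta) \circ (\sigma^k_i, \tau^k_i) \bigr) \Bigr)
\cdot \exp \Bigl( \int_{Q_i} b' \Bigr) . \]
By (\ref{eqn:tes}) and the centrality of $b$, the product $\prod_i q_i$ equals
the right hand side of the theorem, for every $k$.

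Let $p_i$ be the $i$-th factor of the $k$-th Riemann product, and let
$h_i := \MI(a \on \rho * (\theta \circ \sigma^k_i))$. The $h_i$ stay in a
compact set, because the paths $\sigma^k_i$ have bounded length. Proposition
\ref{prop:gauge}(1) and (\ref{eqn:peiffer}) give
\[ p_i = \exp \bigl( \Ad(h_i m_i)(\epsilon^2 \lambda_i) \bigr), \qquad
\lambda_i := \Psi_\h \bigl( u(\theta(z_i)) \bigr) f(z_i) = O(1) . \]
Here $f$ is the coefficient of $\theta^* \tau^* \beta$, and $m_i$ is the
holonomy of $a'$ along the path $\tau^k_i \circ \sigma_{\mathrm{pr}}$, which
has length $\epsilon$. Therefore
\begin{equation} \label{eqn:p}
p_i = \exp \bigl( \Ad(h_i)(\epsilon^2 \lambda_i + O(\epsilon^3)) \bigr) .
\end{equation}
For good $i$, Proposition \ref{prop:gauge}(2) says that $\lambda_i$ is the
coefficient of $F(a') + b'$ at $z_i$.

\medskip \noindent
Step 2. Parametrize the loop $\tau^k_i \circ \partial \I^2$ by arc length
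$t \in [0, 4 \epsilon]$, and let $\xi(t) \, \d t$ be the pullback of $a'$. The
holonomy up to time $t$ is $\exp y(t)$, with $y(t) = O(\epsilon)$. The formula
for the differential of $\exp$ \cite[Section 2.14]{Va} reads
\[ \frac{1 - e^{-\opn{ad} y}}{\opn{ad} y} \, (\dot{y}) = \xi ,
\qquad \text{so} \qquad
\dot{y} = \xi + \tfrac{1}{2}[y, \xi] + O(\epsilon^2) . \]
Thus $y(t) = \int_0^t \xi + O(\epsilon^2)$. We substitute this back, integrate,
and use $\int_0^{4 \epsilon} \xi = \int_{Q_i} \d a'$. Since $b'$ is central, we
get $q_i = \exp(\Ad(h_i) \mu_i)$, where
\[ \mu_i := y(4 \epsilon) + \int_{Q_i} b' =
\int_{Q_i} (\d a' + b') +
\tfrac{1}{2} \iint_{s < t} [\xi(s), \xi(t)] \, \d s \, \d t
+ O(\epsilon^3) . \]
In particular $\mu_i = O(\epsilon^2)$ for all $i$.

Suppose $i$ is good. Let $a_1, a_2$ be the values of $a'$ at $z_i$ on the unit
vectors along the first two sides of $Q_i$; these vectors are a positively
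oriented orthonormal basis. On the four sides $\xi$ equals
$a_1, a_2, -a_1, -a_2$, up to $O(\epsilon)$. So half the double integral is
$\epsilon^2 [a_1, a_2] + O(\epsilon^3)$. As $[a_1, a_2]$ is the coefficient of
$\frac{1}{2}[a', a']$ at $z_i$, we obtain
\begin{equation} \label{eqn:q}
\mu_i = \epsilon^2 \lambda_i + O(\epsilon^3) .
\end{equation}

\medskip \noindent
Step 3. All $p_i$ and $q_i$ are within $O(\epsilon^2)$ of $1$, so
$\sum_i \dist(1, q_i) = O(1)$. By (\ref{eqn:p}) and (\ref{eqn:q}),
$\dist(p_i, q_i) = O(\epsilon^3)$ for good $i$. Lemma \ref{lem:compare} now
gives
\[ \dist \Bigl( \prod\nolimits_i p_i, \, \prod\nolimits_i q_i \Bigr) \leq
\epsilon^{-2} \cdot O(\epsilon^3) + O(\epsilon^{-1}) \cdot O(\epsilon^2)
= O(\epsilon) . \qedhere \]
\end{proof}

\section{Stokes Theorem in Dimension Three} \label{sec:stokes}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
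Take a balloon $(\sigma, \tau)$ with domain $D$, and let $u, a, b$ be as in
Section \ref{sec:gauge}.

\medskip \noindent
(1) By Definition \ref{dfn:pair}(i) and Proposition \ref{prop:gauge}(3),
\[ \Ad(u) \bigl( \tau^*(\Phi_X(\gamma)) \bigr) =
\phi \bigl( \Psi_\h(u)(\tau^* \gamma) \bigr) = \phi(\d b) = 0 . \]
Since $X$ is connected, every map $\tau : \I^3 \to X$ is part of a balloon. So
the $3$-form $\Phi_X(\gamma)$ pulls back to zero along every such map, and
hence it is zero.

\medskip \noindent
(2) By Proposition \ref{prop:gauge}(1),(3) and (\ref{eqn:peiffer}), the
integrand in (\ref{eqn:MI3}) is
\[ \Ad(\MI(a \on \pi_x))(\d b)(x) = (\d b)(x) , \]
whatever the path $\pi_x$. On the other hand, by Theorem \ref{thm:formula} and
the centrality of $b$,
\[ \prod_j \MI \bigl( \alpha, \beta \on \partial_j(\sigma, \tau) \bigr) =
\Bigl( \prod_j \MI \bigl( a \on \partial(\rho_j, \theta_j) \bigr) \Bigr)
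\cdot \exp \Bigl( \int_{\partial D} b \Bigr) . \]
The first factor is $1$ by (\ref{eqn:bdry}). The second is
$\exp(\int_D \d b) = \MI(\alpha, \gamma \on \sigma, \tau)$, by the ordinary
Stokes Theorem.
\end{proof}

\subsection{Two Remarks}

\begin{rem}
The $2$-dimensional Stokes Theorem of \cite{Ye} also follows. Let
$(\sigma, \tau)$ be a kite, and apply Theorem \ref{thm:formula} with $\rho$
constant and $\theta$ the identity. By Proposition \ref{prop:gauge}(1),
\[ \Phi_0 \bigl( \MI(\alpha, \beta \on \sigma, \tau) \bigr) =
g(\partial D) \cdot u(v_0)^{-1} =
\MI \bigl( \alpha \on \partial(\sigma, \tau) \bigr) . \]
\end{rem}

\begin{rem} \label{rem:conn}
Nothing is lost by assuming that $X$ is connected. Part (2) of Theorem
\ref{thm:main} involves only the component of $x_0$. For a Lie crossed module
the hypotheses do not mention $x_0$, so part (1) holds on every component.

For a general additive feedback, condition (i) says nothing about the other
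components, and part (1) can fail on them. For example, let $G = H = \R$ with
the trivial action, and on a component $\R^3$ not containing $x_0$ take
$\Phi_X = e^{t_3}$, $\alpha = t_1 \d t_2$ and
$\beta = e^{-t_3} \d t_1 \wedge \d t_2$. So in this case connectedness is
implicit in \cite{Ye}.
\end{rem}

\end{document}
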